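# The optimal lifetime exponent of a perturbed gapped ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a quantum spin system on $\mathbb Z^d$ have a gapped ground state, and add an extensive perturbation of local strength $\varepsilon$, which may close the gap. Yin and Lucas proved that a dressed ground state survives for a time $\exp(\varepsilon^{-a})$ for every $a<1/(2d-1)$. We determine the optimal exponent. For finite-range interactions it is $1/2$ in every dimension $d\ge2$, and $1$ for $d=1$. For exponentially decaying interactions it is $1/d$. In particular, a gap does not guarantee a lifetime $\exp(c/\varepsilon)$ when $d\geq 2$, even for finite-range interactions.

## 1. Introduction

### 1.1 Previous results

An extensive perturbation $\varepsilon V$ can destroy the spectral gap of $H_0$ for every $\varepsilon>0$. The standard example is a ferromagnet in a weak opposing field, whose ground state becomes a false vacuum. How long must such a state survive if we know only that $H_0$ is local and gapped?

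Teufel [2] constructed almost stationary states with lifetime longer than every power of $1/\varepsilon$. Becker, Teufel and Wesle [3] prove this for infinite systems with a bulk gap. The best general bound we know is due to Yin and Lucas [4]. For exponentially decaying interactions with a gap in finite volume, they obtain the lifetime
$$\exp(\varepsilon^{-a})\qquad\text{for every } a<\frac1{2d-1},$$
uniformly in the volume. They remark that this exponent is likely not tight for $d>1$.

Better bounds are known under structural assumptions:

- For on-site $H_0$ with integer spectrum, the lifetime is at least $\exp(c/\varepsilon)$. This is proved in [5] up to logarithms and in [6] without them.
- For certain Ising-like false vacua it is at least $\exp(c\varepsilon^{-d})$ [7]. See [8] for models with a Peierls condition.
- For frustration-free models with local gaps and local topological order, the gap is stable [9].

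We solve the general problem at the level of the exponent.

### 1.2 Setting and results

Each site of $\mathbb Z^d$ carries a copy of a finite-dimensional Hilbert space. Let $\mathcal A$ be the quasi-local algebra and $\mathcal A_X$ the observables supported in a finite nonempty set $X$. Distances are in the maximum norm, and $B_r(x)$ is the ball of radius $r$.

The unperturbed interaction $\Phi$ and the perturbation $\Psi$ are *exponentially decaying* if, for some $\mu,J>0$,
$$\sup_x\sum_{Z\ni x}e^{\mu\operatorname{diam}Z}\big(\|\Phi(Z)\|+\|\Psi(Z)\|\big)\le J. \tag{1}$$
They have *finite range* if they also vanish for $\operatorname{diam}Z>r_0$. Let $\tau^\varepsilon_t$ be the dynamics of $\Phi+\varepsilon\Psi$.

Our only other assumption is that $\omega$ is a ground state of $\Phi$ with gap at least one. This means that $\omega$ is $\tau^0$-invariant and that its GNS Hamiltonian and cyclic vector satisfy
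$$H_0\Omega=0,\qquad H_0\ge Q:=1-|\Omega\rangle\langle\Omega|. \tag{2}$$
Other ground states may exist, so false vacua are included. We assume neither translation invariance nor frustration-freeness.

Call a state $\nu$ an *$\varepsilon$-dressing* of $\omega$, with constant $C_0$, if
$$\big|\nu(A^*A)^{1/2}-\omega(A^*A)^{1/2}\big|\le C_0\,\varepsilon\,|X|\,\|A\|\qquad(A\in\mathcal A_X). \tag{3}$$
This holds for $\omega\circ\alpha$ whenever $\alpha$ is an automorphism with $\|\alpha(A)-A\|\le C_0\varepsilon|X|\|A\|$, which is the kind of dressing used in [2–4]. It implies $|\nu(A)-\omega(A)|\le C\varepsilon|X|\|A\|$.

Define
$$a_*=\begin{cases}1/d&\text{for exponentially decaying interactions},\\ \max\{1/d,\,1/2\}&\text{for finite-range interactions}.\end{cases}$$

**Theorem 1 (lifetime).** There are $\varepsilon$-dressings $\omega_\varepsilon$, $0<\varepsilon\le1$, such that for every $a<a_*$, $t\in\mathbb R$ and $A\in\mathcal A_X$,
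$$|\omega_\varepsilon(\tau^\varepsilon_t(A))-\omega_\varepsilon(A)|\le C_a|X|\,\|A\|\,(1+|t|)^{d+1}\exp(-\varepsilon^{-a}).$$
The constant $C_0$ depends only on $d,\mu,J$. The constant $C_a$ depends also on $a$ and, in the finite-range case, on $r_0$.

**Theorem 2 (optimality).** Fix $d$, either class of interactions, and $a>a_*$. There exist a system in that class with a product ground state $\omega$ satisfying (2), numbers $\varepsilon_n\to0$, times $0\le t_n\le\exp(\varepsilon_n^{-a})$, and single-site projections $p_n$ with the following property. Every sequence $\nu_n$ of $\varepsilon_n$-dressings with a common constant satisfies
$$\nu_n(p_n)\to0,\qquad \liminf_n\ \nu_n\big(\tau^{\varepsilon_n}_{t_n}(p_n)\big)\ge\tfrac15 .$$

For finite-range systems the exponent thus rises from $1/3$ to $1/2$ in two dimensions and from $1/5$ to $1/2$ in three, and it can rise no further. We do not decide the endpoint $a=a_*$. The examples in Theorem 2 are not translation invariant, and their on-site dimension may depend on $a$.

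### 1.3 Method

Our setting parallels that of Joye's treatment of singular perturbations [1]. He proves an adiabatic theorem for $H_0+\varepsilon H_1$ when only $H_0$ has a gap. The block-diagonal part of $H_1$ is kept in the comparison dynamics, however large it is, and the rest is written as a commutator. As a result, $H_1$ needs to be controlled only on the vectors that the resolvent produces from the spectral subspace.

Section 2 obtains a similar, local splitting, using quasi-adiabatic continuation [10, 11] along a path that need not be gapped. Section 4 controls analogous resolvent vectors by an Agmon–Combes–Thomas estimate [13]. The main new tool is an operator that counts excitations above an arbitrary gapped ground state. It builds on the idea of writing a Hamiltonian as a sum of terms that annihilate its ground state [14].

The exponent $1/2$ has a simple heuristic explanation. About $1/\varepsilon$ excitations are needed before the perturbation can pay for the gap. When $n$ are present, the Hamiltonian changes their number with amplitude $O(n)$. Tunnelling under a barrier of height one therefore costs $\int^{1/\varepsilon}n^{-1/2}dn\asymp\varepsilon^{-1/2}$. A related square root appears in the concentration bounds of [15]. Section 5 constructs a branching model that attains this cost.

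## 2. Dressing and locality

We identify $\mathcal A$ with its GNS image. The symbol $\rho(r)$ denotes a function, changing from line to line, such that $\rho(r)\le C_\beta e^{-r^\beta}$ for every $\beta<1$. Polynomial factors and constant rescalings of $r$ can be absorbed into $\rho$.

Let $\mathbb E_{x,r}$ be the tracial conditional expectation onto $\mathcal A_{B_r(x)}$. It is a contraction. The norm $\|A-\mathbb E_{x,r}A\|$ is at most the supremum of $\|[A,B]\|$ over local unitaries $B$ supported outside $B_r(x)$. We call $A$ *localized at $x$* if $\|A\|\le C$ and $\|A-\mathbb E_{x,r}A\|\le\rho(r)$, uniformly in all parameters. Operators localized at $x$ and $y$ have a commutator of norm at most $\rho(|x-y|)$.

We use two standard results.

**Lieb–Robinson bound** ([12, Section 3], with $F(r)=e^{-\mu r^\beta/2}(1+r)^{-d-1}$). Let $0<\beta\le1$. Suppose a continuous time-dependent interaction obeys a uniform bound of the form (1) with weight $e^{\mu(\operatorname{diam}Z)^\beta}$. Its evolution $\alpha$ over a time interval of length $t$ satisfies
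$$\|[\alpha(A),B]\|\le C|X|\|A\|\|B\|e^{Ct-\mu r^\beta/2} \tag{4}$$
for $A\in\mathcal A_X$ and local $B$ at distance at least $r>0$ from $X$.

**Filter** ([11, Lemma 2.3]). There is an even function $w\ge0$ with $\int w=1$ and $w(t)\le\rho(|t|)$ such that $\hat w(E)=\int w(t)e^{itE}dt$ vanishes for $|E|\ge1/12$.

Put $g(E)=(\hat w(E)-1)/E$ and $g(0)=0$. Then $g$ is bounded and $|g(E)|\le C|E|$.

Assign each set $Z$ to one of its points, and let $v_x$ be the sum of the $\Psi(Z)$ assigned to $x$. It is localized at $x$, and $\|v_x\|\le J$. For finite $\Lambda$ and $s\in[0,1]$, set
$$V=\sum_{x\in\Lambda}v_x,\qquad H_s=H_0+sV,\qquad \tau_t(A)=e^{itH_s}Ae^{-itH_s},$$
$$\mathcal P_s(A)=\int w(t)\tau_t(A)\,dt,\qquad \mathcal I_s(A)=\int w(t)\int_0^t\tau_u(A)\,du\,dt .$$
With $K(s)=\mathcal I_s(V)$ we have the splitting
$$V=\mathcal P_s(V)-i[H_s,K(s)]. \tag{5}$$
Define unitaries by $U'(s)=iK(s)U(s)$ and $U(0)=1$.

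The bounded operators that preserve $D(H_0)$ and have bounded commutator with $H_0$ form a Banach $*$-algebra under $\|A\|+\|[H_0,A]\|$. This algebra contains the local operators. By (5), $K(s)$ is continuous in its norm, so it also contains $U(s)$. This justifies the commutator computations below.

Differentiating $U^*H_sU$ and using (5) gives
$$U(s)^*H_sU(s)=H_0+\sum_{x\in\Lambda}D^\Lambda_x(s),\qquad D_x^\Lambda(s)=\int_0^sU(u)^*\mathcal P_u(v_x)U(u)\,du. \tag{6}$$

**Lemma 3.** The following hold uniformly in $\Lambda$ and $s$. In (a) and (b), $A$ is localized at $x$.

(a) $\|\tau_t(A)-\mathbb E_{x,r}\tau_t(A)\|\le\rho(r)$ for $|t|\le cr$, where $c>0$.

(b) $\mathcal P_s(A)$, $\mathcal I_s(A)$, $U^*AU$ and $UAU^*$ are localized at $x$.

(c) $\|U(s)^*BU(s)-B\|\le Cs|X|\|B\|$ for $B\in\mathcal A_X$.

(d) $\|D_x^\Lambda(s)-D_x^{\Lambda\cap B_R(x)}(s)\|\le\rho(R)$ for $x\in\Lambda$.

*Proof.* For (a), replace $A$ by $\mathbb E_{x,r/2}A$ and apply (4) with $\beta=1$.

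Splitting the time integrals at $|t|=cr$ proves the first two claims of (b). In particular, $k_y=\mathcal I_s(v_y)$ is localized at $y$. Telescoping each $k_y$ over concentric balls writes $K$ as an interaction to which (4) applies for every $\beta<1$. The argument for (a) then gives the rest of (b).

Part (c) follows from $\|[K,B]\|\le\|B\|\sum_y\rho(\operatorname{dist}(y,X))\le C|X|\|B\|$.

For (d), mark the objects belonging to $\Lambda\cap B_R(x)$ with a bar. Let $y\in\Lambda\cap B_{R/2}(x)$ and $|t|\le c'R$, with $c'$ small. Duhamel's formula and (a) give
$$\|\tau_t(v_y)-\bar\tau_t(v_y)\|\le|t|\sum_{z\notin B_R(x)}\rho(|z-y|)\le\rho(R).$$
Hence $\|\mathcal P_s(v_y)-\bar{\mathcal P}_s(v_y)\|$ and $\|k_y-\bar k_y\|$ are at most $\rho(R)$.

Now let $A$ be localized at $x$, and put $A_u=\bar U(u)\bar U(s)^*A\bar U(s)\bar U(u)^*$. By (b), $A_u$ is localized at $x$. Differentiating $U(u)^*A_uU(u)$ gives
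$$\|U(s)^*AU(s)-\bar U(s)^*A\bar U(s)\|\le\int_0^s\|[K(u)-\bar K(u),A_u]\|\,du.$$
Each site $y\in B_{R/2}(x)$ contributes at most $\rho(R)$ to the commutator, and each other site at most $\rho(|x-y|)$. The total is at most $\rho(R)$. Inserting these estimates in (6) proves (d). ∎

The quantity to estimate is
$$\eta(\varepsilon)=\sup\big\{\|QD_x^\Lambda(s)\Omega\|:\ \Lambda\text{ finite},\ x\in\Lambda,\ 0\le s\le\varepsilon\big\}.$$
Put
$$\varphi_s=U(s)\Omega,\qquad d_x=U\big(D_x^\Lambda-\omega(D_x^\Lambda)\big)U^*,\qquad \hat H_s=H_s-\sum_{x\in\Lambda}\omega(D_x^\Lambda).$$
Each $d_x$ is self-adjoint and localized at $x$. For $s\le\varepsilon$,
$$\hat H_s=UH_0U^*+\sum_{x\in\Lambda}d_x,\qquad\|d_x\|\le2J\varepsilon,\qquad\|d_x\varphi_s\|\le\eta(\varepsilon). \tag{7}$$

**Lemma 4.** Theorem 1 follows if $\eta(\varepsilon)\le C_a\exp(-\varepsilon^{-a})$ for every $a<a_*$.

*Proof.* Take $s=\varepsilon$. Since $\hat H_s\varphi_s=\sum_xd_x\varphi_s$,
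$$\frac d{dt}\langle\varphi_s,\tau_t(A)\varphi_s\rangle=i\sum_{x\in\Lambda}\langle\varphi_s,[d_x,\tau_t(A)]\varphi_s\rangle .$$
Each summand is at most $2\eta\|A\|$ in modulus. Suppose $r=\operatorname{dist}(x,X)\ge C(1+|t|)$. Then Lemma 3(a), applied to $\tau_{-t}(d_x)$, also bounds the summand by $\rho(r)\|A\|$. For these $x$, use the geometric mean of the two bounds. The derivative is then at most $C|X|\|A\|(1+|t|)^d\sqrt\eta$.

Integrate in $t$, and absorb the square root by decreasing $a$. By Lemma 3(c), the vector state of $\varphi_\varepsilon$ satisfies (3). Let $\omega_\varepsilon$ be a weak-$*$ limit point of these states as $\Lambda\uparrow\mathbb Z^d$. The Duhamel estimate above shows that $\tau_t(A)\to\tau_t^\varepsilon(A)$ in norm. Both bounds therefore pass to the limit. ∎

Since $\eta\le J$, it suffices to consider small $\varepsilon$. By Lemma 3(d), we may restrict the supremum defining $\eta$ to $\Lambda\subset B_R(x)$, at the cost of an error $\rho(R)$.

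## 3. The exponent $1/d$

**Proposition 5.** Under (1) and (2), $\eta(\varepsilon)\le\rho(\varepsilon^{-1/d})$.

*Proof.* Choose $R\asymp\varepsilon^{-1/d}$ with $\varepsilon J(2R+1)^d\le1/4$, and let $\Lambda\subset B_R(x)$. For $s\le\varepsilon$, the operator $H_s$ has a simple lowest eigenvalue $E_s$ and a gap of at least $1/2$.

Let $S_s$ be its reduced resolvent. Choose the normalized eigenvector with $\psi_0=\Omega$ and $\langle\psi_s,\psi_s'\rangle=0$. Then
$$\psi_s'=-S_sV\psi_s=g(H_s-E_s)V\psi_s=iK(s)\psi_s,$$
so $\psi_s=U(s)\Omega$. Moreover, $\mathcal P_s(v_x)\psi_s=\hat w(H_s-E_s)v_x\psi_s$ is a multiple of $\psi_s$. Thus $QD_x^\Lambda(s)\Omega=0$. ∎

This proves Theorem 1 for exponentially decaying interactions, and for finite-range interactions when $d\le2$.

## 4. The exponent $1/2$ in every dimension

Assume finite range. Let
$$R=\varepsilon^{-1/2},\qquad\Lambda\subset B_R(x_0),\qquad s\in[0,\varepsilon],\qquad L=\log(1/\varepsilon).$$
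Now $\|sV\|$ can be large, and $H_s$ need not be gapped. Fix $0<\sigma<1/3$ and set
$$\theta=\varepsilon^\sigma,\qquad\lambda=\sqrt{\varepsilon\theta},\qquad\delta=e^{-\lambda\theta/\varepsilon}=\exp\big(-\varepsilon^{-(1-3\sigma)/2}\big).$$
We will prove, for some fixed $p$, that
$$\|QD_x^\Lambda(s)\Omega\|\le\delta\exp(L^p)\qquad(x\in\Lambda). \tag{8}$$
This gives $\eta\le\rho(\varepsilon^{-1/2})+\delta\exp(L^p)$. Since $\sigma$ is arbitrary, Theorem 1 follows.

All estimates in this section are for small $\varepsilon$ and are uniform in $\Lambda$ and $s$. The exponent $p$ may increase from line to line. A quantity is *negligible* if it is $O(\varepsilon^k)$ for every $k$. By Proposition 5 and (7), both $\eta$ and $\|\hat H_s\varphi_s\|$ are negligible.

### 4.1 Counting excitations

A *null sum* is a sum $Y(s)=\sum_iy_i(s)$ of specified self-adjoint terms, supported in nonempty sets $Z_i$ independent of $s$, such that for some fixed $p$:

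1. $Z_i\subset B_{R+L^p}(x_0)$, $\operatorname{diam}Z_i\le L^p$ and $\|y_i\|\le L^p$, and each site lies in at most $L^p$ of the $Z_i$.
2. $\max_i\|y_i\varphi_s\|$ is negligible.
3. Each $y_i$ is $C^1$ in $s$, with $\|y_i'\|\le\exp(L^p)$.

Property 1 gives $\sum_i\|y_i\|\le\varepsilon^{-d}$. Define
$$Y^\sharp=\sum_i\big(y_i^2+e^{-2L^2}\big)^{1/2}.$$
Then $Y^\sharp\ge0$ and $\pm Y\le Y^\sharp$.

**Lemma 6.** If $Y$ and $\bar Y$ are null sums, so are $Y+\bar Y$, $i[Y,\bar Y]$, $i[Y,H_s]$ and $Y^\sharp$.

*Proof.* For the commutators, take as terms $i[y_i,\bar y_j]$ with overlapping supports, and $i[y_i,H_s]$. Property 1 is immediate from finite range.

Property 3 needs comment only for $Y^\sharp$. If $B=(y^2+e^{-2L^2})^{1/2}$, then $BB'+B'B=(y^2)'$. Hence $\|B'\|\le e^{L^2}\|(y^2)'\|/2$.

Property 2 needs comment only for $z=[\hat H_s,y]$, where $y$ is a term of $Y$. We have
$$\|z\varphi\|^2=\langle\hat H_sz\varphi,y\varphi\rangle-\langle z\varphi,y\hat H_s\varphi\rangle .$$
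The vector $\hat H_sz\varphi=[H_s,z]\varphi+z\hat H_s\varphi$ has norm at most a power of $L$. So both terms are negligible. ∎

**Lemma 7.** There is a null sum $\mathcal N\ge0$ such that
$$\hat H_s\ge1-|\varphi_s\rangle\langle\varphi_s|-\varepsilon\mathcal N-o(1), \tag{9}$$
$$\pm\, i^k\operatorname{ad}_{\mathcal N}^k(H_s)\le\theta^{-1}\mathcal N+1\qquad(1\le k\le2d). \tag{10}$$

*Proof.* Let $Y=\varepsilon^{-1}\sum_{x\in\Lambda}\mathbb E_{x,L^4}d_x$. The truncation errors $\rho(L^4)$ are negligible, and $\|d_x'\|\le C|\Lambda|$. So $Y$ is a null sum by (7). Put $\mathcal N_0=Y^\sharp$. By (2) and (7), inequality (9) holds for every $\mathcal N\ge\mathcal N_0$.

Fix an integer $m\ge d/\sigma$. For $0\le j<m$, define recursively
$$Y_{k,j}=\sum_{\substack{j_1,\dots,j_k\ge0\\ j_1+\dots+j_k=j}}i^k\operatorname{ad}_{\mathcal N_{j_1}}\cdots\operatorname{ad}_{\mathcal N_{j_k}}(H_s),\qquad\mathcal N_{j+1}=\sum_{k=1}^{2d}Y_{k,j}^\sharp .$$
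The definition of $Y_{k,j}$ involves only $\mathcal N_0,\dots,\mathcal N_j$. The number of operations is independent of $\varepsilon$, so all these operators are null sums. Set
$$\mathcal N=\sum_{j=0}^m\theta^j\mathcal N_j .$$
Expanding in powers of $\theta$ gives
$$i^k\operatorname{ad}^k_{\mathcal N}(H_s)=\sum_{j<m}\theta^jY_{k,j}+\theta^m\cdot(\text{a null sum}).$$
The last term has norm at most $\theta^m\varepsilon^{-d}\le1$. With either sign, the first is bounded above by $\sum_{j<m}\theta^j\mathcal N_{j+1}\le\theta^{-1}\mathcal N$. ∎

### 4.2 A gapped comparison operator

Define
$$T=e^{\lambda\mathcal N},\qquad\tilde H_s=\hat H_s+\delta T .$$
The operators $T^{\pm1}$ are local, and $T\ge1$.

Choose $G=L^p$ with two properties. The terms of $\mathcal N$, the terms of $i[\mathcal N,H_s]$, and the $v_x$ each act on at most $G$ sites. The terms of $\mathcal N$ containing any given site have total norm at most $G$.

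If $A$ acts on at most $G$ sites, each term of its $(j-1)$-fold commutator with $\mathcal N$ acts on at most $jG$ sites. Consequently
$$\|\operatorname{ad}^k_{\mathcal N}A\|\le(2G^2)^kk!\,\|A\|,\qquad\|e^{u\mathcal N}Ae^{-u\mathcal N}\|\le2\|A\|\quad(|u|\le\lambda). \tag{11}$$
The second bound uses $2G^2\lambda\le\varepsilon^{1/2}\le1/2$.

**Lemma 8.** The operator $\tilde H_s$ has a simple lowest eigenvalue $E=o(1)$ and a gap of at least $1/2$. Its normalized ground vector $\psi$ and reduced resolvent $S$ satisfy
$$\|T\psi\|\le2,\qquad\|TSu\|\le6\|Tu\|\quad(u\perp\psi). \tag{12}$$

*Proof.* Expand
$$T\hat H_sT^{-1}=\hat H_s+\sum_{k\ge1}\frac{\lambda^k}{k!}\operatorname{ad}_{\mathcal N}^k(H_s).$$
Apply (11) to the terms of $[\mathcal N,H_s]$. This bounds the norm of the part with $k>2d$ by $\varepsilon^{-d}\sum_{k>2d}\varepsilon^{k/2}=o(1)$. The odd terms are anti-self-adjoint. By (10) and $\lambda^2/\theta=\varepsilon$, we obtain the form inequality
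$$\operatorname{Re}(T\hat H_sT^{-1})\ge\hat H_s-\varepsilon\mathcal N-o(1).$$

Since $\lambda\ge2\varepsilon$, we have $e^{\lambda x}\ge2\varepsilon x$ for all real $x$. Hence
$$\delta T=e^{\lambda(\mathcal N-\theta/\varepsilon)}\ge2\varepsilon\mathcal N-2\theta .$$

Let $P$ be the spectral projection of $\mathcal N$ onto $[0,1]$, and let $\chi=P\varphi/\|P\varphi\|$. Since $\|(1-P)\varphi\|^2\le\langle\varphi,\mathcal N\varphi\rangle$, the difference $\chi-\varphi$ is negligible. Combining the last two displays with (9) gives
$$\tilde H_s\ge1-|\chi\rangle\langle\chi|-o(1),\qquad\operatorname{Re}(T\tilde H_sT^{-1})\ge1-|\chi\rangle\langle\chi|-o(1). \tag{13}$$

The projection $P$ is supported in $B_{2R}(x_0)$, so $\|\hat H_sP\varphi\|\le\|[H_s,P]\|+\|\hat H_s\varphi\|\le\varepsilon^{-d}$. Therefore
$$\langle P\varphi,\hat H_sP\varphi\rangle=\langle P\varphi,\hat H_s\varphi\rangle-\langle\hat H_sP\varphi,(1-P)\varphi\rangle$$
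is negligible. Also $\|T\chi\|\le e^\lambda$. Thus $\langle\chi,\tilde H_s\chi\rangle=o(1)$. The min–max principle and (13) now give the spectral claims.

For $y\in D(H_0)$, apply the second inequality in (13) to $Ty$. Since $|\langle\chi,Ty\rangle|\le e^\lambda\|y\|$, we get
$$\|Ty\|^2\le2\|y\|^2+2\|Ty\|\,\|T(\tilde H_s-E)y\|.$$
As $\|y\|\le\|Ty\|$, it follows that
$$\|Ty\|\le2\|y\|+2\|T(\tilde H_s-E)y\|.$$
Take $y=\psi$. Then take $y=Su$ and use $\|Su\|\le2\|u\|\le2\|Tu\|$. ∎

### 4.3 Proof of (8)

Put $\mathcal H=\hat H_s-E$, which differs from $H_s$ by a scalar. Then $\|\mathcal H\psi\|=\delta\|T\psi\|\le2\delta$. Let $\Pi$ be the spectral projection of $\mathcal H$ onto $[-1/12,1/12]$.

For $u\perp\psi$ we have $u=\mathcal HSu+\delta TSu$. By (12),
$$\|\Pi u\|\le\tfrac1{12}\|\Pi Su\|+6\delta\|Tu\|.$$
Iterate this, using $\|TS^ku\|\le6^k\|Tu\|$. The result is
$$\|\hat w(\mathcal H)u\|\le\|\Pi u\|\le12\,\delta\,\|Tu\|\qquad(u\perp\psi). \tag{14}$$
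This estimate replaces the missing gap of $H_s$.

Let $c_x=\langle\psi,v_x\psi\rangle$ and $u_x=(v_x-c_x)\psi$. By (11) and (12), $\|Tu_x\|$ and $\|TSu_x\|$ are bounded by a constant. Also $\|e^{-it\mathcal H}\psi-\psi\|\le2\delta|t|$. Hence (14) gives
$$\mathcal P_s(v_x)\psi=\hat w(\mathcal H)v_x\psi+O(\delta)=c_x\psi+O(\delta). \tag{15}$$
Similarly, using $g(\mathcal H)\psi=O(\delta)$ and $u_x=\mathcal HSu_x+O(\delta)$,
$$i\mathcal I_s(v_x)\psi=g(\mathcal H)u_x+O(\delta)=(\hat w(\mathcal H)-1)Su_x+O(\delta)=-Sv_x\psi+O(\delta). \tag{16}$$

It remains to compare $\psi_s$ with $\varphi_s$. The operator $\tilde H_s-H_0$ is bounded and $C^1$ in $s$. We may therefore choose phases so that
$$\psi_s'=-S(V+\delta T')\psi_s .$$
Property 3 of null sums and (11) give
$$\|T'T^{-1}\|=\Big\|\lambda\int_0^1e^{u\lambda\mathcal N}\mathcal N'e^{-u\lambda\mathcal N}du\Big\|\le\exp(L^p).$$
Summing (16) over $x\in\Lambda$ and using $\|T\psi_s\|\le2$, we find
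$$\|\psi_s'-iK(s)\psi_s\|\le\delta\exp(L^p).$$

At $s=0$ we have $\|(H_0-E)\psi_0\|\le2\delta$, so $\|Q\psi_0\|\le4\delta$. Choose the initial phase so that $\|\psi_0-\Omega\|\le8\delta$. Integrating the derivative of $U(s)^*\psi_s$ gives $\|\psi_s-\varphi_s\|\le\delta\exp(L^p)$. By (15),
$$\|QU(s)^*\mathcal P_s(v_x)U(s)\Omega\|\le\delta\exp(L^p).$$
Integration in $s$ proves (8), and with it Theorem 1. ∎

## 5. Optimality

The notation of Sections 2–4 is not used in this section.

We construct finite systems called *islands*. An island is a rooted tree $\mathcal T$ with $M$ vertices and one qubit at each vertex. Write $r$ for the root, $i^-$ for the parent of $i$, and $n_i$ for the projection onto the occupied state of qubit $i$. Put $N=\sum_in_i$.

Basis vectors are labelled by subsets of $\mathcal T$. A subset is *legal* if it contains the parent of each of its non-root elements. The operator
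$$H_{\rm pen}=\sum_{i\ne r}n_i(1-n_{i^-})$$
vanishes on legal sets and satisfies
$$n_r+H_{\rm pen}\ge1-|\varnothing\rangle\langle\varnothing|. \tag{17}$$

### 5.1 Reduction to islands

It suffices to find a sequence of islands, with Hamiltonians $H_0^{(n)}$ and perturbations $V^{(n)}$, that has three properties.

- The islands embed in $\mathbb Z^d$ with a bounded number of qubits per site and with uniform interaction bounds in the required class.
- $H_0^{(n)}|\varnothing\rangle=0$ and $H_0^{(n)}\ge1-|\varnothing\rangle\langle\varnothing|$.
- There are $\varepsilon_n>0$ and $0\le t_n\le\exp(\varepsilon_n^{-a})$ with
$$M_n\varepsilon_n^2\to0,\qquad\big\|n_re^{-it_n(H_0^{(n)}+\varepsilon_nV^{(n)})}|\varnothing\rangle\big\|^2\ge\tfrac15. \tag{18}$$

Indeed, place the islands in disjoint boxes, and give each unused qubit the Hamiltonian $n_i$. This defines a single system, independent of $\varepsilon$, whose empty state $\omega$ satisfies (2).

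By (3), an $\varepsilon_n$-dressing occupies each qubit with probability at most $C_0^2\varepsilon_n^2$. So island $n$ is empty with probability at least $1-C_0^2M_n\varepsilon_n^2$. The restriction of the dressing to that island is therefore within $o(1)$ of $|\varnothing\rangle\langle\varnothing|$ in trace norm. The islands evolve independently. Theorem 2 follows, with $p_n$ the root occupation of island $n$.

### 5.2 Exponentially decaying interactions

Take a nearest-neighbour spanning tree of a cube with $M=\ell^d$ sites, and put
$$H_0=n_r+H_{\rm pen},\qquad V=-N-e^{-\ell}\big(|\varnothing\rangle\langle\mathcal T|+|\mathcal T\rangle\langle\varnothing|\big).$$
Condition (1) holds with $\mu=1$, uniformly in $\ell$.

At $\varepsilon=1/M$, the empty and full configurations span an invariant subspace and have equal diagonal energies. They are exchanged at time $\frac\pi2\varepsilon^{-1}\exp(\varepsilon^{-1/d})$. Letting $\ell\to\infty$ proves Theorem 2 for this class.

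### 5.3 Finite range: decay from a Poincaré inequality

Let $\mathcal X$ be the set of nonempty legal configurations, and let $o=\{r\}$. Join two configurations by an edge if they differ at one vertex. For a strictly positive probability measure $\pi$ on $\mathcal X$, define
$$c_{xy}=\min\{\pi(x),\pi(y)\},\qquad\mathcal E(f)=\sum_{\text{edges }\{x,y\}}c_{xy}|f(x)-f(y)|^2,\qquad\bar m=\sum_x\pi(x)|x|.$$
We make two assumptions.

**(P1)** When $i$ can legally be added to $x$, the ratio $q_i=\pi(x\cup\{i\})/\pi(x)$ depends only on $i$ and on the occupations of its siblings.

**(P2)** For some $\Gamma\ge1/\pi(o)$ and all $f$,
$$\sum_x\pi(x)|f(x)-f(o)|^2\le\Gamma\,\mathcal E(f).$$

Following the Rokhsar–Kivelson construction [16], set
$$h=\sum_{i\ne r}n_{i^-}\prod_{j:\,j^-=i}(1-n_j)\;|\alpha_i\rangle\langle\alpha_i|_i,\qquad\alpha_i=\min\{1,q_i^{1/2}\}|0\rangle-\min\{1,q_i^{-1/2}\}|1\rangle.$$
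Here $q_i$ is read from the sibling qubits. Each term is positive and has norm at most $2$. It involves only $i$, its parent, its children and its siblings. The operator $h$ annihilates $|\varnothing\rangle$ and preserves $\ell^2(\mathcal X)$. On that space,
$$\langle\sqrt\pi f,h\sqrt\pi f\rangle=\mathcal E(f).$$

**Proposition 9.** Assume (P1), (P2) and $\bar m\ge6$. There are $\Delta\in[1,4]$, $\kappa\in(0,1]$ and $\varepsilon\in[2/M,6/\bar m]$ such that the operators
$$H_0=\Delta n_r+H_{\rm pen}+\kappa h,\qquad V=-N-\sigma^x_r\prod_{j:\,j^-=r}(1-n_j)$$
satisfy $\|n_re^{-it(H_0+\varepsilon V)}|\varnothing\rangle\|^2\ge1/5$ at some time
$$0\le t\le3M^2\exp\big(30(M/\bar m)\sqrt\Gamma\big).$$

By (17), this $H_0$ has the required gap.

*Proof.* **Step 1: spectral weight at negative energy.** We use Nash's logarithmic functional [17]. On $\ell^2(\mathcal X)$, let
$$H_1=h-\frac6{\bar m}N,\qquad W=\frac{6M}{\bar m},$$
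so that $H_1\ge-W$. For $u>0$ define
$$f_u(x)=\frac{\langle x|e^{-uH_1}|o\rangle}{\sqrt{\pi(x)\pi(o)}},\qquad G(u)=\sum_x\pi(x)\log f_u(x).$$

The off-diagonal entries of $h$ are nonpositive, and the configuration graph is connected. Hence $f_u>0$, and $e^{-uH_1}\ge e^{-uh}$ entrywise. Since $h\sqrt\pi=0$, the spectral theorem gives $\langle o|e^{-uh}|o\rangle\ge\pi(o)$. Thus $f_u(o)\ge1$.

Differentiating and using $z+z^{-1}-2\ge(\log z)^2$, we get
$$G'=6+\sum_{\{x,y\}}c_{xy}\Big(\frac{f_u(x)}{f_u(y)}+\frac{f_u(y)}{f_u(x)}-2\Big)\ge6+\mathcal E(\log f_u).$$
When $G<0$, (P2) and $\log f_u(o)\ge0$ give $G'\ge G^2/\Gamma$, that is, $(-1/G)'\ge1/\Gamma$. As $G$ is increasing, it follows that $G(u)\ge-\Gamma/u$ for every $u>0$.

Fix $u=\sqrt\Gamma$. Then $G(2u)\ge-u+6u=5u$. By Jensen's inequality and $e^{2u}\ge2\Gamma\ge2/\pi(o)$,
$$\langle o|e^{-4uH_1}|o\rangle=\pi(o)\sum_x\pi(x)f_{2u}(x)^2\ge\pi(o)e^{10u}\ge2e^{8u}.$$
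Energies above $-2$ contribute at most $e^{8u}$ to the left side. So the spectral measure of $|o\rangle$ gives mass at least $e^{-4uW}$ to $[-W,-2]$. For some integer $2\le k\le W$, it gives mass at least $e^{-4uW}/W$ to $[-k-1,-k]$.

Set
$$\kappa=2/k,\qquad\varepsilon=6\kappa/\bar m,\qquad B=\kappa H_1=\kappa h-\varepsilon N,\qquad\xi=-\varepsilon|o\rangle.$$
Then $\varepsilon\in[2/M,6/\bar m]$. The spectral measure of $\xi$ for $B$ gives $[-3,-2]$ mass at least
$$m_0=\varepsilon^2e^{-4uW}/W\le 1 .$$

**Step 2: tuning to resonance.** Put $y_0=m_0/3$. Partition $[-3,-2]$ into at most $2/y_0$ intervals of length at most $y_0$. One of them has mass at least $m_0y_0/2$. If $E$ is its midpoint, then
$$\|(B-E-iy_0)^{-1}\xi\|^2\ge\frac{m_0y_0/2}{5y_0^2/4}>1.$$
By continuity, there is $y\ge y_0$ such that $\|(B-z)^{-1}\xi\|=1$ at $z=E+iy$.

The number $F=\langle\xi,(B-z)^{-1}\xi\rangle$ satisfies $\operatorname{Im}F=y$ and $|F|\le\varepsilon\le1$. Choose $\Delta=-E-\operatorname{Re}F\in[1,4]$. On the invariant space $\mathbb C|\varnothing\rangle\oplus\ell^2(\mathcal X)$,
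$$H:=H_0+\varepsilon V-\Delta=\begin{pmatrix}-\Delta&\xi^*\\ \xi&B\end{pmatrix}.$$
The Schur complement formula gives
$$\|n_r(H-z)^{-1}|\varnothing\rangle\|=\frac{\|(B-z)^{-1}\xi\|}{|\Delta+z+F|}=\frac1{2y}.$$
Since $(H-z)^{-1}=i\int_0^\infty e^{-it(H-z)}dt$, it follows that
$$\int_0^\infty ye^{-yt}\|n_re^{-itH}|\varnothing\rangle\|\,dt\ge\tfrac12 .$$
Times above $3/y$ contribute at most $e^{-3}$. So at some $t\le3/y$ the norm is at least $\frac12-e^{-3}>5^{-1/2}$. Finally,
$$3/y\le9/m_0\le3M^2e^{5W\sqrt\Gamma}.\qquad∎$$

**Dimension one.** Take a path of $M$ vertices rooted at one end, with $\pi$ uniform on its $M$ nonempty initial segments. Then (P1) is clear, and $\bar m\ge M/2$. By Cauchy–Schwarz, (P2) holds with $\Gamma=M^2$. Proposition 9 gives $\varepsilon\asymp1/M$ and $t\le e^{C/\varepsilon}$. This proves Theorem 2 for $d=1$.

### 5.4 A branching island in the plane

For $d\ge2$, we need a tree for which $\Gamma$ and $\bar m$ are both close to $M$ on a logarithmic scale. Fix a large square $b=q^2$. Put
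$$L_j=(2q)^j,\qquad\ell_j=2L_{j+1},\qquad s_b=1+\tfrac12+\dots+\tfrac1b.$$

**The tree.** A *branch of level $j$* begins with a path of $\ell\le\ell_j$ vertices, called its *wire*. The last vertex of the wire is its *node*. If $j\ge1$, then $b$ branches of level $j-1$ are attached to the node. The island is a branch of level $n$ whose wire consists of the root alone.

**The embedding.** A node of level $j$ at $z\in\mathbb Z^2$ owns the square $z+[0,L_j)^2$. The nodes of its subbranches are at
$$z+L_{j-1}(2\alpha-1,\,2\beta-1),\qquad1\le\alpha,\beta\le q.$$
The wire to such a node starts at $z$. It goes right by $(2\alpha-2)L_{j-1}$, up by $(2\beta-1)L_{j-1}$, and right by $L_{j-1}$. It has its own qubit at each lattice point it visits, hence at most $\ell_{j-1}$ qubits.

The subbranch squares are disjoint and lie in the parent square. The wires avoid them except at their endpoints. Consequently each lattice point carries at most $b+1$ qubits, and
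$$M\le(b+1)(4b)^n. \tag{19}$$
The interactions of Proposition 9 have range at most $2$ and strength bounded in terms of $b$. For $d>2$, use a coordinate plane.

**The measure.** We define the law of a nonempty branch recursively. At level $0$, the occupied initial segment of the wire has uniformly distributed length in $\{1,\dots,\ell\}$. At level $j\ge1$ there are two equally likely cases.

- No subbranch is occupied, and the occupied length of the wire is uniform in $\{1,\dots,\ell\}$.
- The wire is full. Choose $k$ uniformly in $\{1,\dots,b\}$, and then a uniform $k$-element set $S$ of subbranches. Those in $S$ are nonempty and independent, with their own laws. The others are empty.

This gives a strictly positive measure $\pi$ on $\mathcal X$, with $\pi(o)=1/2$. In a branch of positive level, the probability that the wire is full and the set of nonempty subbranches is $S$ equals
$$p(S)=\frac1{2b\binom b{|S|}}\quad(S\ne\varnothing),\qquad p(\varnothing)=\frac1{2\ell}.$$

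Extending a nonempty wire leaves the probability unchanged. Starting subbranch $i$ multiplies it by $p(S\cup i)\pi_i(o_i)/p(S)$, where $\pi_i$ is the law of that subbranch and $o_i$ is its one-vertex configuration. So (P1) holds.

A nonempty branch of positive level has on average $(b+1)/4$ nonempty subbranches. Hence
$$\bar m\ge(b/4)^n. \tag{20}$$

**Lemma 10.** Condition (P2) holds with $\Gamma=C_b(6bs_b)^n$.

*Proof.* We find by induction a constant $\Gamma_j$ for which the inequality in (P2) holds on every branch of level $j$. Cauchy–Schwarz allows $\Gamma_0=\ell_0^2$.

For $j\ge1$, split
$$\mathcal E=\mathcal E_{\rm wire}+\mathcal E_{\rm node}+\mathcal E_{\rm sub}.$$
The three parts contain, respectively, the edges that change the wire, those that start a subbranch, and those that change a nonempty subbranch into another nonempty one.

Let $g(S)$ and $\operatorname{Var}_Sf$ be the mean and variance of $f$, conditional on a full wire and the set $S$. Thus $g(\varnothing)$ is a single value of $f$. For $i\in S$, let $\mathcal E_{S,i}$ be the Dirichlet form in subbranch $i$, averaged over the other subbranches. Then
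$$\mathcal E_{\rm sub}=\sum_Sp(S)\sum_{i\in S}\mathcal E_{S,i}.$$

Every configuration $x$ contained in the wire satisfies $|f(x)-f(o)|^2\le2\ell^2\mathcal E_{\rm wire}$. Comparing the remaining configurations with the full wire gives
$$\sum_x\pi(x)|f(x)-f(o)|^2\le3\ell^2\mathcal E_{\rm wire}+2\sum_{S\ne\varnothing}p(S)\Big(\operatorname{Var}_Sf+|g(S)-g(\varnothing)|^2\Big). \tag{21}$$

Tensorization of variance and the induction hypothesis give
$$\sum_Sp(S)\operatorname{Var}_Sf\le\Gamma_{j-1}\mathcal E_{\rm sub}. \tag{22}$$

Let $S_k$ consist of the first $k$ entries of a uniform random ordering of the subbranches. By Cauchy–Schwarz, for every $k$,
$$|g(S_k)-g(\varnothing)|^2\le s_b\sum_{l=1}^bl\,|g(S_l)-g(S_{l-1})|^2 .$$
The expectation of the $l$-th summand is $2b\sum_{|S|=l}p(S)\sum_{i\in S}|g(S)-g(S\setminus i)|^2$. Summing over $k$ with weight $1/(2b)$ gives
$$\sum_{S\ne\varnothing}p(S)|g(S)-g(\varnothing)|^2\le bs_b\sum_Sp(S)\sum_{i\in S}|g(S)-g(S\setminus i)|^2. \tag{23}$$

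To compare $g(S)$ with $g(S\setminus i)$, first replace subbranch $i$ by $o_i$, and then remove its one remaining vertex. This yields
$$|g(S)-g(S\setminus i)|^2\le2\Gamma_{j-1}\mathcal E_{S,i}+2\sum_x\pi(x\mid S\setminus i)\,|f(x\cup o_i)-f(x)|^2. \tag{24}$$
The edge $\{x,x\cup o_i\}$ has weight
$$\pi(x\mid S\setminus i)\min\{p(S\setminus i),\,p(S)\pi_i(o_i)\}\ge\frac{\pi(x\mid S\setminus i)\,p(S)}{2b\ell_j}.$$
Here we used $\pi_i(o_i)\ge1/(2\ell_j)$ and $p(S\setminus i)/p(S)\ge1/(b\ell_j)$. So the last terms of (24), summed over $S$ and $i$ with weight $p(S)$, total at most $4b\ell_j\mathcal E_{\rm node}$.

Combining (21)–(24), we may take
$$\Gamma_j=\max\big\{3\ell_j^2,\ \ 8b^2s_b\ell_j,\ \ 6bs_b\Gamma_{j-1}\big\}.$$
Since $\ell_j^2=16b(4b)^j$, this gives $\Gamma_j\le C_b(6bs_b)^j$. Also $\Gamma_n\ge2=1/\pi(o)$. ∎

**End of the proof of Theorem 2.** Apply Proposition 9 to the island of level $n$, for large $n$. By (19), (20) and Lemma 10,
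$$\varepsilon_n\le6(4/b)^n,\qquad M_n\varepsilon_n^2\le C_b(64/b)^n,\qquad t_n\le\exp\Big(C_b\big(16\sqrt{6bs_b}\big)^n\Big).$$
Given $a>1/2$, choose a square $b>64$ so large that $16\sqrt{6bs_b}<(b/4)^a$. This is possible because $s_b\le1+\log b$. Then (18) holds, and $t_n\le\exp(\varepsilon_n^{-a})$ for all large $n$. Section 5.1 completes the proof. ∎
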